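\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumitem}

\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{A Short Proof of the Selfless Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gould's theorem that a selfless $C^*$-probability space with a nonfaithful state is purely infinite and simple. For each nonzero $b$ we write down an element $z$, a sum of free copies of a single element, and check in one computation that $bz$ is bounded below. A variant treats all nontracial states at once, directly from the definition of selflessness. The method also recovers Gould's theorem on infinite reduced free products.
\end{abstract}

\maketitle

\section{Introduction}

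A unital $C^*$-algebra $A\neq\mathbb{C}$ is purely infinite and simple exactly when, for each nonzero $b\in A$, there are $y,z\in A$ with $ybz=1$ \cite[4.1.1]{ROR}. In a faithful representation, this asks for a $z$ such that $bz$ is bounded below. We show that selflessness provides such a $z$ by an explicit formula.

Robert \cite{ROB} introduced selfless $C^*$-probability spaces, building on the work of Dykema and R{\o}rdam on infinite reduced free products \cite{DR}. He showed that when the state is faithful, the algebra has stable rank one or is purely infinite, according to whether or not the state is a trace. Nonfaithful states were treated by Gould \cite{GOU}, whose main theorem is the following.

\begin{introthm}[Theorem \ref{main}]\label{intromain}
If $(A,\varphi)$ is selfless and $\varphi$ is not faithful, then $A$ is purely infinite and simple.
\end{introthm}

Gould finds a minimal ideal in $\ast_{j=1}^\infty(A,\varphi)$, shows through the Cuntz semigroup that it is purely infinite, shows by a separate Hilbert space argument that it contains the unit, and transfers the conclusion to $A$. More recently, Gould and Robert \cite[Section 3]{GR} proved a comparison theorem for weakly selfless completely positive maps, which offers another route to Cuntz comparison in $A$. It uses operator-valued semicircular elements and permanence properties of selfless maps, and it leaves simplicity to be established separately.

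Our proof involves no ideals and no Cuntz comparison, and it yields simplicity and pure infiniteness together. Normalize $b$ so that $\varphi(b^*b)=1$, take $x\in A$ with $\varphi(x^*x)=1$ and $\varphi(xx^*)=0$, and let $z$ be the sum of $n$ free copies of $x$. Then
\[(bz)^*(bz)\geq\frac{n-1}{2}-\|x\|^2,\]
and the right side is positive for large $n$. The complete argument is in section \ref{secmain}.

Like Gould, we use there Robert's result that selflessness gives access to infinitely many free copies of $A$. In section \ref{secnontracial} we dispense with this as well. We also allow $\varphi(xx^*)$ to be small rather than zero, so that faithful and nonfaithful states are handled by one argument. This proves part (ii) of the dichotomy from the definitions.

\begin{introthm}\label{dichotomy}
Every selfless $(A,\varphi)$ satisfies one of the following.
\begin{enumerate}[label=(\roman*)]
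\item $\varphi$ is a trace, and $A$ is simple, has stable rank one, has strict comparison with respect to $\varphi$, and has no $2$-quasitracial state other than $\varphi$.
\item $\varphi$ is not a trace, and $A$ is purely infinite and simple.
\end{enumerate}
\end{introthm}

The tracial case (i) is Robert's theorem \cite[3.1]{ROB}. As in \cite{GOU}, we only quote it.

Gould derives theorem \ref{intromain} from a result on free products of possibly different factors. We do not need that result, but section \ref{secfree} gives it a short proof too.

\begin{introthm}[Theorem \ref{free}]\label{introfree}
Let $C$ be the reduced free product of an infinite family $(A_j,\varphi_j)_{j\in J}$ whose states are GNS-faithful but not faithful. Let $\delta_j$ be the norm of $\varphi_j$ on the closed ideal of $A_j$ generated by the positive elements of $\ker\varphi_j$. Then $C$ has an essential ideal which is purely infinite and simple, and this ideal is all of $C$ if $\sum_j\delta_j>1$.
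\end{introthm}

The ingredients have clear precedents. Estimating with the projections onto words with a given first letter goes back to Powers \cite{POW} and Avitzour \cite{AVI}. That positive null elements from different factors are orthogonal, and compress the remaining factors to scalars, is the key observation of \cite{GOU}. Sums of free elements are used to approximate a creation operator in \cite[Theorem 9]{OZA}. Playing a creation operator against a smaller annihilation operator, as we do in section \ref{secnontracial}, is the device of \cite[Section 3]{GR}, where the underlying inequality is credited to Haagerup. Relations like \eqref{compress}, and unitaries like those of lemma \ref{prep}(ii), appear in the selflessness criteria of Klisse and Pagliero \cite{KP}.

\section{Main Results}\label{secmain}

We begin with the definitions.

\begin{defn}
A \textit{$C^*$-probability space} $(A,\varphi)$ consists of a unital $C^*$-algebra and a state on it. Put $\|a\|_\varphi:=\varphi(a^*a)^{1/2}$. The state is \textit{GNS-faithful} if its GNS representation is faithful; equivalently, for each nonzero $b\in A$ there is $v\in A$ with $\|bv\|_\varphi=1$.

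A state-preserving unital inclusion $(A,\varphi)\subseteq(C,\omega)$ is \textit{existential} if each quantifier-free formula with parameters in $A$ has the same infimum over the unit balls of $A$ and of $C$. Rescaling the variables gives the form we use: a finite system of strict inequalities, in norms and state values of $*$-polynomials with coefficients in $A$, has a solution in $A$ whenever it has one in $C$.

We say $(A,\varphi)$ is \textit{selfless} if $A\neq\mathbb{C}$, $\varphi$ is GNS-faithful, and the inclusion of the first factor in the reduced free product $(A,\varphi)*(A,\varphi)$ is existential.
\end{defn}

Robert \cite[2.6(vi)]{ROB} showed that if $(A,\varphi)$ is selfless, then the inclusion of the first factor in the reduced free product of countably many copies of $(A,\varphi)$ is also existential.

Let $(A_j,\varphi_j)_{j\in J}$ have GNS-faithful states, with GNS spaces $H_j=\mathbb{C}\xi_j\oplus H_j^\circ$. By construction \cite{VDN}, the reduced free product $(C,\omega)$ acts faithfully on
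\[H=\mathbb{C}\xi\oplus\bigoplus_{k\geq1}\ \bigoplus_{j_1\neq j_2\neq\cdots\neq j_k}H^\circ_{j_1}\otimes\cdots\otimes H^\circ_{j_k},\]
and $\omega$ is the state of the cyclic vector $\xi$. Let $P_j$ be the projection onto the summands with $j_1=j$, and let $Q_j:=1-P_j$. The $P_j$ are mutually orthogonal. An element $a\in A_j$ sends $\eta\in Q_jH$ to $\varphi_j(a)\eta+(a\xi_j-\varphi_j(a)\xi_j)\otimes\eta$, so
\begin{equation}\label{compress}
Q_jaQ_j=\varphi_j(a)Q_j\qquad(a\in A_j).
\end{equation}
Applying this to $a^*a$ and to $aa^*$, we get
\begin{equation}\label{norms}
\|aQ_j\eta\|=\|a\|_{\varphi_j}\|Q_j\eta\|\quad\text{and}\quad\|Q_ja\|=\|a^*\|_{\varphi_j}\qquad(a\in A_j,\ \eta\in H).
\end{equation}
We need nothing else about free products in this section.

\begin{lem}\label{criterion}
Let $(A,\varphi)\subseteq(C,\omega)$ be existential, where $A\neq\mathbb{C}$, $\varphi$ is GNS-faithful, and $C\subseteq B(H)$ unitally. Suppose that for each $b\in A$ with $\|b\|_\varphi=1$ there is $z\in C$ such that $bz$ is bounded below on $H$. Then $A$ is purely infinite and simple.
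\end{lem}

\begin{proof}
Given $b\neq0$, choose $v\in A$ with $\|bv\|_\varphi=1$. For some $z\in C$ the operator $w=bvz$ is bounded below, so it has the left inverse $(w^*w)^{-1}w^*\in C$. Thus $\|1-ybvz\|<1$ has a solution $(y,z)$ in $C$, and hence one in $A$. For the latter, $ybvz$ is invertible in $A$, so the unit of $A$ factors through $b$.
\end{proof}

\begin{thm}\label{main}
If $(A,\varphi)$ is selfless and $\varphi$ is not faithful, then $A$ is purely infinite and simple.
\end{thm}

\begin{proof}
Take $a\in A_+\setminus\{0\}$ with $\varphi(a)=0$, and $v\in A$ such that $x:=a^{1/2}v$ has $\|x\|_\varphi=1$. Since $xx^*\leq\|v\|^2a$, we have $\|x^*\|_\varphi=0$. Identify $A$ with the factor of index $0$ in $C:=\ast_{j\geq0}(A,\varphi)$, let $x_j$ be the copy of $x$ in the $j$-th factor, and put
\[z:=x_1+\cdots+x_n.\]

Let $b\in A$ have $\|b\|_\varphi=1$. By \eqref{norms}, $Q_jx_j=0$. So the ranges of $x_1,\dots,x_n$ lie in the mutually orthogonal subspaces $P_jH$ of $Q_0H$. Again by \eqref{norms}, $b$ is isometric on $Q_0H$ and $x_j$ is isometric on $Q_jH$. For a unit vector $\eta\in H$, the inequality $\|\alpha+\beta\|^2\geq\frac12\|\alpha\|^2-\|\beta\|^2$ with $\alpha=x_jQ_j\eta$ and $\beta=x_jP_j\eta$ now gives
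\[\|bz\eta\|^2=\sum_{j=1}^n\|x_j\eta\|^2\geq\sum_{j=1}^n\Big(\frac12\|Q_j\eta\|^2-\|x\|^2\|P_j\eta\|^2\Big)\geq\frac{n-1}{2}-\|x\|^2.\]
The last step uses $\|Q_j\eta\|^2=1-\|P_j\eta\|^2$ and $\sum_j\|P_j\eta\|^2\leq1$. Hence $bz$ is bounded below once $n>2\|x\|^2+1$, and lemma \ref{criterion} applies.
\end{proof}

This completes the proof of theorem \ref{intromain}. The reason it works is that each $x_j$ is an isometry except on $P_jH$, and these exceptional subspaces are orthogonal. The gains add up over $j$, while the total loss stays bounded.

\section{Nontracial States}\label{secnontracial}

We now prove theorem \ref{dichotomy}(ii), without using \cite[2.6]{ROB}. Throughout, $(A,\varphi)$ is selfless and $(C,\omega):=(A,\varphi)*(A,\varphi)$. We identify $A$ with the first factor and write $a'$ for the copy of $a\in A$ in the second. Let $P:=P_2$ and $Q:=Q_2$. Since $P\leq Q_1$, \eqref{compress} gives $PaP=\varphi(a)P$ and $Qa'Q=\varphi(a)Q$. By freeness,
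\begin{equation}\label{moment}
\omega(ab'c)=\omega(a'bc')=\varphi(b)\varphi(ac)\qquad(a,b,c\in A).
\end{equation}
An element which nearly satisfies $u^*u=uu^*=1$ is close to a unitary. So a system of strict inequalities which is solved by unitaries of $C$ is also solved by unitaries of $A$.

\begin{lem}\label{prep}
Let $0<\epsilon\leq1$.
\begin{enumerate}[label=(\roman*)]
\item If $\varphi$ is not a trace, there is $x\in A$ with $\varphi(x)=0$, $\|x\|_\varphi=1$, and $\|x^*\|_\varphi<\epsilon$.
\item For $n\in\mathbb{N}$ and finite $F\subseteq A$, there are unitaries $u_1,\dots,u_n\in A$ such that $|\varphi(u_i^*cu_j)-\delta_{ij}\varphi(c)|<\epsilon$ for all $i,j$ and all $c\in F$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\lambda$ be the infimum of those $t>0$ for which $\varphi(xx^*)<t\varphi(x^*x)$ has a solution in $A$. As $\varphi$ is not a trace, $\lambda<1$. If $x$ is a solution for $t$, then by \eqref{moment}, $xx'$ is a solution in $C$ for $t^2$. Selflessness gives $\lambda\leq\lambda^2$, so $\lambda=0$. Take a solution $x$ for $t=\epsilon^2$. Subtracting $\varphi(x)$ from $x$ lowers both $\varphi(xx^*)$ and $\varphi(x^*x)$ by $|\varphi(x)|^2$, which preserves the inequality. Now normalize.

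(ii) Some unitary $u\in A$ has $|\varphi(u)|<1$, since otherwise the GNS space would be one-dimensional and $A=\mathbb{C}$. As $\omega(uu')=\varphi(u)^2$, the same squaring argument gives unitaries $u\in A$ with $|\varphi(u)|$ arbitrarily small. Suppose $u_1,\dots,u_{n-1}$ have been found. For $i<n$, \eqref{moment} gives
\[\omega(u'^*cu')=\varphi(c),\quad\omega(u_i^*cu')=\varphi(u_i^*c)\varphi(u),\quad\omega(u'^*cu_i)=\overline{\varphi(u)}\varphi(cu_i).\]
So $u_n=u'$ solves the remaining inequalities in $C$ if $|\varphi(u)|$ is small. By selflessness, a unitary of $A$ solves them too.
\end{proof}

The conjugates $u_jx'u_j^*$ will stand in for the free copies $x_j$.

\begin{thm}\label{nontracial}
If $(A,\varphi)$ is selfless and $\varphi$ is not a trace, then $A$ is purely infinite and simple.
\end{thm}

\begin{proof}
Let $b\in A$ have $\|b\|_\varphi=1$. Take $x$ from lemma \ref{prep}(i) with $\epsilon=1/(3\|b\|)$, and fix $n$ with $\frac{n-2}{4}-\|x\|^2>\frac{2n}{9}$. By lemma \ref{prep}(ii), there are unitaries $u_1,\dots,u_n\in A$ such that, for $c=1$ and for $c=b$, the scalar matrix $[\varphi(u_i^*c^*cu_j)]_{i,j}$ is within $\frac12$ of the identity in operator norm. Since $PaP=\varphi(a)P$ for $a\in A$, all $\zeta_1,\dots,\zeta_n\in PH$ then satisfy
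\begin{equation}\label{frame}
\Big\|\sum_ju_j\zeta_j\Big\|^2\leq2\sum_j\|\zeta_j\|^2\quad\text{and}\quad\Big\|b\sum_ju_j\zeta_j\Big\|^2\geq\frac12\sum_j\|\zeta_j\|^2.
\end{equation}

Put $z:=\sum_ju_jx'u_j^*$. Let $\eta\in H$ be a unit vector and let $\eta_j:=u_j^*\eta$. The adjoint of the map $(\zeta_j)_j\mapsto\sum_ju_j\zeta_j$ on $(PH)^n$ sends $\eta$ to $(P\eta_j)_j$, so \eqref{frame} gives $\sum_j\|P\eta_j\|^2\leq2$. As $Qx'Q=0$, we have
\[bz\eta=b\sum_ju_jPx'\eta_j+b\sum_ju_jQx'P\eta_j.\]
By \eqref{norms}, $\|Qx'\|<\epsilon$, so the second term has norm at most $\frac13\sum_j\|P\eta_j\|\leq\frac13\sqrt{2n}$. For the first term, note that $Px'Q=x'Q$ is isometric on $QH$. By \eqref{frame} and the computation in theorem \ref{main}, the square of its norm is at least
\[\frac12\sum_j\|Px'\eta_j\|^2\geq\frac12\sum_j\Big(\frac12\|Q\eta_j\|^2-\|x\|^2\|P\eta_j\|^2\Big)\geq\frac{n-2}{4}-\|x\|^2.\]
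By the choice of $n$, the operator $bz$ is bounded below, and lemma \ref{criterion} applies.
\end{proof}

A GNS-faithful trace is faithful, so theorem \ref{nontracial} contains theorem \ref{main}. Together with the tracial case \cite[3.1]{ROB}, it proves theorem \ref{dichotomy}.

\section{Infinite Reduced Free Products}\label{secfree}

Finally, we allow the factors to vary. For positive $c$ and $d$, we write $c\precsim d$ if $c$ is a limit of elements $z^*dz$. Recall that this relation is transitive and is implied by $c\leq d$. A simple $C^*$-algebra other than $\mathbb{C}$ is purely infinite if $c\precsim d$ for all nonzero positive $c,d$ \cite[4.1.1]{ROR}.

\begin{thm}\label{free}
Let $(C,\omega):=\ast_{j\in J}(A_j,\varphi_j)$, where $J$ is infinite and each $\varphi_j$ is GNS-faithful but not faithful. Let $I_j$ be the closed ideal of $A_j$ generated by the positive elements of $\ker\varphi_j$, let $\delta_j:=\|\varphi_j|_{I_j}\|$, and let $I$ be the closed ideal of $C$ generated by all the $I_j$.
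\begin{enumerate}[label=(\roman*)]
\item $I$ is essential in $C$, purely infinite, and simple.
\item If $\sum_j\delta_j>1$, then $I=C$.
\end{enumerate}
\end{thm}

\begin{proof}
As in theorem \ref{main}, choose $x_j\in A_j$ which is isometric on $Q_jH$ and has range in $P_jH$. The elements $x_jx_j^*\in I$ are nonzero and mutually orthogonal, so $I$ is neither $0$ nor $\mathbb{C}$.

For (i), it suffices to show that $w^*w\precsim b^*b$ for all $w\in I$ and nonzero $b\in C$. Indeed, every nonzero closed ideal of $C$ then contains $I$, and any two nonzero positive elements of $I$ are comparable. We may assume that $\|b\|_\omega=1$. By density, we may also assume that $w=\sum_{k=1}^md_ka_kc_k$, where $c_k,d_k\in C$ and $a_k\in(A_{i_k})_+\cap\ker\varphi_{i_k}$.

Choose a finite set $G\subseteq J$ containing $i_1,\dots,i_m$, and $b_0\in C_G:=C^*(A_j:j\in G)$ with $\|b-b_0\|<\frac13$. Let $R:=\sum_{j\notin G}P_j$. By \eqref{compress}, an alternating product of centered elements from the factors indexed by $G$ maps $RH$ into $(1-R)H$. Thus $RcR=\omega(c)R$ for $c\in C_G$. For $\zeta\in RH$ we get $\|b_0\zeta\|=\|b_0\|_\omega\|\zeta\|\geq\frac23\|\zeta\|$, and so $\|b\zeta\|\geq\frac13\|\zeta\|$.

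Pick distinct $j_1,\dots,j_m\in J\setminus G$ and put $z:=\sum_kx_{j_k}a_kc_k$. By \eqref{norms}, $a_k$ has range in $P_{i_k}H\subseteq Q_{j_k}H$, where $x_{j_k}$ is isometric. The summands of $z$ have orthogonal ranges in $RH$. Hence, for all $\eta\in H$ and with $M:=\sum_k\|d_k\|^2$,
\[\|w\eta\|^2\leq M\sum_k\|a_kc_k\eta\|^2=M\|z\eta\|^2\leq9M\|bz\eta\|^2.\]
That is, $w^*w\leq9Mz^*b^*bz$, so $w^*w\precsim b^*b$.

For (ii) we follow the argument of \cite{GOU}, with a state in place of a sequence of vectors. If $I\neq C$, take a state of $C$ vanishing on $I$ and extend it to a state $\rho$ of $B(H)$. For a positive contraction $e\in I_j$, the Cauchy--Schwarz inequality and \eqref{norms} give
\[\rho(Q_j)=\rho\big((1-e)Q_j(1-e)\big)\leq\|Q_j(1-e)\|^2=\varphi_j\big((1-e)^2\big)\leq1-\varphi_j(e).\]
Taking the supremum of $\varphi_j(e)$, we find $\delta_j\leq\rho(P_j)$. The $P_j$ are orthogonal, so $\sum_j\delta_j\leq1$.
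\end{proof}

\end{document}
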